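# A finite axiomatization of linear temporal logic over Mazurkiewicz traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sound and complete Hilbert system for LTrL, the linear temporal logic that Thiagarajan and Walukiewicz interpret over the configurations of Mazurkiewicz traces. For every trace alphabet the system has *finitely many axiom schemes*, all in the language of LTrL, and its only rules are modus ponens and necessitation. The main new ingredients are introduction and elimination axioms for the global until, indexed by *orders of last occurrences*.

## 1 Introduction

Mazurkiewicz traces describe the runs of a concurrent system as partial orders, identifying two interleavings when they differ only in the order of independent actions [6]. Thiagarajan and Walukiewicz [14] carried linear temporal logic over to this setting. Their logic LTrL is evaluated at the configurations, or global states, of a trace. It has a next operator for each action, an until operator, and constants that test which actions have just occurred.

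The expressive power and complexity of LTrL are well understood. It defines exactly the first-order properties of traces [14], even without its past constants [3]. Its satisfiability problem is decidable but non-elementary [16].

Much less is known about deduction. Over words, a finite complete axiomatization goes back to Gabbay, Pnueli, Shelah and Stavi [7]. Thiagarajan and Henriksen end their 1998 survey of linear temporal logics over traces by leaving their axiomatization open [13]. Ramanujam [11] obtained completeness results for logics whose modalities follow individual agents. Peled and Pnueli [9] gave proof rules for partial-order properties of programs, and Penczek [10] gave infinitary calculi for several logics over trace systems. To our knowledge, no finite complete axiomatization has been given for LTrL or for its past-free fragment.

The obstacle is the until operator. The formula $\varphi\,\mathsf U\,\psi$ requires $\varphi$ at *all* configurations on the way to a witness for $\psi$, whichever interleaving is taken. Following one action checks too few configurations, while following several may lead to different witnesses. Thus the usual fixpoint axiom fails. Bollig and Leucker [1] unwind until in their decision procedure, but they use an extended syntax and a recursive rewriting of its arguments, which does not give an axiom scheme of LTrL.

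In this article we solve the axiomatization problem for LTrL with a Hilbert system $\mathsf{Tr}$ that has the following features.

1. **Finiteness.** For each trace alphabet there are finitely many schemes, with no side conditions on the formulas that instantiate them.
2. **No auxiliary syntax.** Proofs consist of LTrL formulas. They use no fresh variables, labels or additional primitive connectives.
3. **Generality.** The result holds for every independence relation. It also yields complete systems for finite traces, for infinite traces and for the past-free fragment.

We first isolate a class of *basic formulas*, which can be unfolded along any single interleaving. For these we prove completeness by the finite-atom method of Kozen and Parikh [8]. A theorem of Diekert and Gastin [4] implies that every formula is semantically equivalent to a basic one, and our main task is to make this equivalence provable. Deriving axiomatic completeness from expressive completeness has a precedent in work of Venema on linear orders [15].

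To treat an arbitrary until, we split its target into conjunctions of conditions that each depend on one action. The configurations satisfying such a conjunction are closed under intersection, a fact familiar from predicate detection in distributed systems [2]. The past constants destroy this closure. We restore it by fixing the order in which actions occur for the last time before the witness. There are only finitely many such orders, which keeps the until axioms finite.

**Overview of the paper.** Section 2 recalls traces and their logics and introduces orders of last occurrences. Section 3 defines $\mathsf{Tr}$ and proves it sound. Section 4 explains the completeness argument and gives a normal form. Basic formulas are treated in Section 5, next in Section 6 and until in Section 7. Section 8 derives the completeness theorem, and Section 9 lists remaining questions.

## 2 Preliminaries

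### 2.1 Traces

Fix a finite non-empty alphabet $\Sigma$ with a symmetric, irreflexive *independence* relation. Letters that are not independent are *dependent*. We write $I(a)$ and $D(a)$ for the sets of letters independent of and dependent on $a$. In particular, $a\in D(a)$.

A *trace* $t$ is a finite or infinite $\Sigma$-labeled partial order of *events* such that:

- every set ${\downarrow}e=\{f\mid f\le e\}$ is finite;
- events with dependent labels are comparable; and
- if $f$ is an immediate successor of $e$, then their labels are dependent.

We put ${\Downarrow}e={\downarrow}e\setminus\{e\}$. Every finite or infinite word determines a trace, by ordering its positions with dependent labels and taking the reflexive-transitive closure.

A *configuration* is a finite downward closed set of events. The *suffix* $t\setminus c$ at a configuration $c$ is again a trace. We write $\max(c)$ for the set of labels of maximal events of $c$.

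The *next $a$-event* at $c$ is the least $a$-event $e\notin c$, if there is one. If $c\cup\{e\}$ is a configuration, then $a$ is *enabled* at $c$. In that case we denote $c\cup\{e\}$ by $ca$ and call the passage from $c$ to $ca$ an *$a$-step*. Note that $\max(ca)=(\max(c)\cap I(a))\cup\{a\}$.

For $C\subseteq\Sigma$, an event $f$ is *$C$-covered at $c$* if $e\le f$ for some event $e\notin c$ with label in $C$. Define

$$C\cdot a=\begin{cases}C\cup D(a)&\text{if }a\in C,\\ C&\text{otherwise.}\end{cases}$$

We use the following facts about configurations.

- **(T1)** If $c\subseteq d$, then $d$ is reached from $c$ by steps that add the events of $d\setminus c$.
- **(T2)** For every letter $a$, the configuration $d\cap d'$ has the same $a$-events as $d$ or as $d'$.
- **(T3)** If a $b$-event $f$ is maximal in $d$ and ${\downarrow}f\subseteq c\subseteq d$, then all labels in $d\setminus c$ belong to $I(b)$.
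- **(T4)** If a $b$-event $f$ is maximal in $d$, then the events strictly above $f$ are exactly those that are $D(b)$-covered at $d$.
- **(T5)** An event outside $ca$ is $C$-covered at $c$ iff it is $(C\cdot a)$-covered at $ca$.

Fact (T1) is immediate, (T2) holds because the $a$-events form a chain, and (T3) holds because the events of $d\setminus c$ are incomparable with $f$. For (T4), the immediate successors of $f$ lie outside $d$ and have labels in $D(b)$. Conversely, every event outside $d$ with a label in $D(b)$ lies above $f$. Applying (T4) to the event added by the $a$-step gives (T5).

### 2.2 The logic LTrL

The *formulas* of LTrL are given by

$$\varphi::=\top\mid \mathsf P_a\mid\neg\varphi\mid\varphi\lor\varphi\mid\langle a\rangle\varphi\mid\varphi\,\mathsf U\,\varphi\qquad(a\in\Sigma).$$

The constant $\mathsf P_a$ is written $\langle a^{-1}\rangle\top$ in [14]. A formula without these constants is *past-free*. In a given trace, the non-Boolean clauses of the semantics are:

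- $c\models\mathsf P_a$ iff $a\in\max(c)$;
- $c\models\langle a\rangle\varphi$ iff $a$ is enabled at $c$ and $ca\models\varphi$;
- $c\models\varphi\,\mathsf U\,\psi$ iff some configuration $d\supseteq c$ satisfies $\psi$, and every configuration $c'$ with $c\subseteq c'\subsetneq d$ satisfies $\varphi$.

In the last clause we call $d$ a *witness*. A formula is *valid* if it holds at every configuration of every trace. Besides the Boolean abbreviations we use

$$\mathsf E_a=\langle a\rangle\top,\qquad [a]\varphi=\neg\langle a\rangle\neg\varphi,\qquad \mathsf F\varphi=\top\,\mathsf U\,\varphi,\qquad \mathsf G\varphi=\neg\mathsf F\neg\varphi,$$

and $\mathsf{Max}_M=\bigwedge_{a\in M}\mathsf P_a\land\bigwedge_{a\notin M}\neg\mathsf P_a$ for $M\subseteq\Sigma$.

Call a property of pairs $(t,c)$ *first-order* if for each $M\subseteq\Sigma$ there is a first-order sentence $\sigma_M$, in the order and the labels, such that whenever $\max(c)=M$, the property holds iff $t\setminus c\models\sigma_M$. The following observation is standard.

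**Lemma 1.** Every formula defines a first-order property. For a past-free formula, $\sigma_M$ can be chosen independently of $M$.

*Proof.* For $d\supseteq c$, the set $d\setminus c$ is determined by its maximal events, of which there are at most $|\Sigma|$. Hence quantification over such $d$, inclusion between them and steps are expressible in first-order logic over the suffix. Moreover, $a\in\max(d)$ iff either $d\setminus c$ has a maximal event labeled $a$, or $a\in\max(c)$ and all labels in $d\setminus c$ belong to $I(a)$. The semantic clauses can now be translated inductively. ∎

### 2.3 Local temporal logic

*Local formulas* are evaluated at events. They are given by

$$\rho::=\top\mid a\mid\neg\rho\mid\rho\lor\rho\mid\rho\,\mathsf{XU}_b\,\rho\qquad(a,b\in\Sigma).$$

An event $e$ satisfies $a$ if its label is $a$. It satisfies $\rho_1\,\mathsf{XU}_b\,\rho_2$ if some $b$-event $f>e$ satisfies $\rho_2$ and all $b$-events strictly between $e$ and $f$ satisfy $\rho_1$. Let $\#t$ be $t$ with a new least event $\#$, whose label is not in $\Sigma$.

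The following is the only external result that our proof needs.

**Theorem 2** (Diekert and Gastin [4])**.** For every first-order sentence $\sigma$ there is a local formula $\rho$ such that, for every finite or infinite trace $t$, we have $t\models\sigma$ iff $\rho$ holds at the event $\#$ of $\#t$.

### 2.4 Orders of last occurrences

A *pattern* is a word $\pi$ over $\Sigma$ without repeated letters. The empty pattern is $\varepsilon$. We also write $\pi$ for its set of letters, and $\pi-b$ for the result of deleting $b$. A letter $b\in\pi$ is *free* in $\pi$ if it is independent of all letters that precede it.

**Definition 3** (Extension)**.** A configuration $d\supseteq c$ is a *loose $\pi$-extension* of $c$ if

1. every letter of $\pi$ labels an event of $d\setminus c$; and
2. whenever $a$ precedes $b$ in $\pi$ and the two are dependent, the last $a$-event of $d$ is below the last $b$-event of $d$.

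It is a *$\pi$-extension* if, in addition, all labels in $d\setminus c$ belong to $\pi$.

For $M\subseteq\Sigma$, let $M*\pi$ consist of the letters of $\pi$ that are independent of all later letters of $\pi$, together with the letters of $M$ that are independent of all letters of $\pi$.

**Lemma 4.**

1. Every $d\supseteq c$ is a $\pi$-extension of $c$ for some $\pi$.
2. The intersection of a $\pi$-extension of $c$ with a loose $\pi$-extension of $c$ is a $\pi$-extension of $c$.
3. Let $b\in\pi$ be enabled at $c$. Every loose $\pi$-extension of $c$ contains $cb$. For $d\supseteq cb$, the following hold both for extensions and for loose extensions.
   - If $d\setminus cb$ contains a $b$-event, then $d$ is a $\pi$-extension of $c$ iff it is a $\pi$-extension of $cb$.
   - Otherwise, $d$ is a $\pi$-extension of $c$ iff $b$ is free in $\pi$ and $d$ is a $(\pi-b)$-extension of $cb$.
4. If $d$ is a $\pi$-extension of $c$, then $\max(d)=\max(c)*\pi$.

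*Proof.* For (1), take a sequence of steps from $c$ to $d$ and list its labels in order of last occurrence.

For (2), call the extensions $d$ and $d'$. The conditions on labels follow from (T2). Suppose that $a$ precedes $b$ and depends on it. By (T2) we may assume that $d\cap d'$ has the same $b$-events as $d$. Its last $a$-event is at or below that of $d$, and hence below its last $b$-event.

For (3), only the second item needs an argument. Here the last $b$-event of $d$ is the event $e$ enabled at $c$. If $a\in\pi-b$ depends on $b$ and occurs in $d\setminus c$, then the last $a$-event of $d$ lies above $e$. So the ordering conditions involving $b$ hold exactly when $b$ is free. The remaining conditions are those for $\pi-b$.

For (4), the last $a$-event $e$ of $d$ is maximal iff no event of $d$ with a label in $D(a)$ lies strictly above it. If $a\in\pi$, this means that no later letter of $\pi$ depends on $a$. If $a\notin\pi$, it means that $e$ is maximal in $c$ and no letter of $\pi$ depends on $a$. ∎

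## 3 The $\mathsf{Tr}$ system

### 3.1 Derived connectives

The axioms use some abbreviations that simulate local modalities. Translations from local to global trace logics were given by Diekert and Gastin [5]. We define the versions we need and verify them directly.

First, put

$$\mathsf N_b\theta=\neg\mathsf E_b\,\mathsf U\,\langle b\rangle\theta .$$

If $f$ is the next $b$-event at $c$, then $c\cup{\Downarrow}f$ is the least configuration containing $c$ that enables $b$. Hence $c\models\mathsf N_b\theta$ iff $f$ exists and $c\cup{\downarrow}f\models\theta$.

**Lemma 5.** For $C\subseteq\Sigma$ and $b\in\Sigma$ there is a past-free formula $\eta_{C,b}$ that holds at $c$ iff the next $b$-event exists and is $C$-covered at $c$.

We fix the explicit formulas given and verified in Appendix A. Now define

$$\alpha\,\mathsf U_{C,b}\,\beta=\neg\eta_{C,b}\;\mathsf U\;\bigl(\eta_{C,b}\land(\mathsf N_b\alpha\,\mathsf U\,\mathsf N_b\beta)\bigr),$$

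$$\mathsf{inv}_b(\alpha)=\bigwedge_{a\in I(b)}\bigl(\mathsf E_a\to(\alpha\leftrightarrow\langle a\rangle\alpha)\bigr),\qquad \mathsf{back}_b(\alpha)=\bigwedge_{a\ne b}(\langle a\rangle\alpha\to\alpha).$$

**Lemma 6.** Suppose that $c\models\mathsf G(\mathsf{inv}_b(\alpha)\land\mathsf{inv}_b(\beta))$. Let $f_1<f_2<\cdots$ be the $b$-events that are $C$-covered at $c$. Then $c\models\alpha\,\mathsf U_{C,b}\,\beta$ iff there is $j$ such that $c\cup{\downarrow}f_j\models\beta$ and $c\cup{\downarrow}f_i\models\alpha$ for all $i<j$.

*Proof.* An event that is $C$-covered at some $d\supseteq c$ is also $C$-covered at $c$. So both sides are false if $f_1$ does not exist.

Otherwise, let $c_0$ be the least configuration containing $c$ and all $b$-events strictly below $f_1$. By the choice of $f_1$, no label in $c_0\setminus c$ belongs to $C$. Hence $c_0\models\eta_{C,b}$. Every $d\supseteq c$ satisfying $\eta_{C,b}$ has its next $b$-event among the $f_j$, and so contains $c_0$. It follows that $c\models\alpha\,\mathsf U_{C,b}\,\beta$ iff $c_0\models\mathsf N_b\alpha\,\mathsf U\,\mathsf N_b\beta$.

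Let $d\supseteq c_0$ have next $b$-event $f_j$. By (T3) and the invariance assumption, $d\models\mathsf N_b\alpha$ iff $c\cup{\downarrow}f_j\models\alpha$, and likewise for $\beta$.

Put $c_j=c_0\cup{\downarrow}f_j$ for $j\ge1$. Then $c_{j-1}$ is the least configuration containing $c_0$ whose next $b$-event is $f_j$. A witness with next $b$-event $f_j$ properly contains $c_{i-1}$ for every $i<j$, which gives the stated condition. Conversely, if the condition holds for $j$, then $c_{j-1}$ is a witness. ∎

### 3.2 Axioms and rules

**Definition 7** (The system)**.** The rules of $\mathsf{Tr}$ are modus ponens and the necessitation rules $\varphi/\mathsf G\varphi$ and $\varphi/[a]\varphi$. Its axioms are those of classical propositional logic and the following three groups.

**General axioms.**

$$\begin{array}{lll}
(\mathrm K_a)&[a](\varphi\to\psi)\to([a]\varphi\to[a]\psi)\\
(\mathrm{Det})&\langle a\rangle\varphi\leftrightarrow(\mathsf E_a\land[a]\varphi)\\
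(\mathrm{Dep})&\neg(\mathsf E_a\land\mathsf E_b)& b\in D(a),\ b\ne a\\
(\mathrm{Com})&\mathsf E_a\to(\mathsf E_b\leftrightarrow\langle a\rangle\mathsf E_b)&b\in I(a)\\
(\mathrm P1)&[a]\mathsf P_a\\
(\mathrm P2)&\neg(\mathsf P_a\land\mathsf P_b)&b\in D(a),\ b\ne a\\
(\mathrm P3)&\mathsf E_a\to(\mathsf P_b\leftrightarrow\langle a\rangle\mathsf P_b)&b\in I(a)\\
(\mathrm K_{\mathsf G})&\mathsf G(\varphi\to\psi)\to(\mathsf G\varphi\to\mathsf G\psi)\\
(\mathrm{Fix})&\mathsf G\varphi\to(\varphi\land[a]\mathsf G\varphi)\\
(\mathrm{Ind})&\mathsf G(\varphi\to\bigwedge_a[a]\varphi)\to(\varphi\to\mathsf G\varphi)\\
(\mathrm{Mon})&\mathsf G(\varphi\to\varphi')\land\mathsf G(\psi\to\psi')\to(\varphi\,\mathsf U\,\psi\to\varphi'\,\mathsf U\,\psi')\\
(\mathrm{Dis})&\varphi\,\mathsf U\,(\psi\lor\psi')\to(\varphi\,\mathsf U\,\psi)\lor(\varphi\,\mathsf U\,\psi')
\end{array}$$

**Chain axioms.** Write $W_C$ for $\alpha\,\mathsf U_{C,b}\,\beta$ and $H$ for $\mathsf G(\mathsf{inv}_b(\alpha)\land\mathsf{inv}_b(\beta))$.

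$$\begin{array}{lll}
(\mathrm C1)&\mathsf E_a\to(\eta_{C,b}\leftrightarrow\langle a\rangle\eta_{C\cdot a,b})&a\ne b\\
(\mathrm C2)&\mathsf E_b\to\eta_{C,b}\ \text{ if }b\in C,\qquad \mathsf E_b\to\neg\eta_{C,b}\ \text{ if }b\notin C\\
(\mathrm C3)&\eta_{C,b}\to\mathsf F\mathsf E_b\\
(\mathrm W1)&H\land\mathsf E_a\to(W_C\leftrightarrow\langle a\rangle W_{C\cdot a})&a\ne b\text{ or }b\notin C\\
(\mathrm W2)&H\land\mathsf E_b\to\bigl(W_C\leftrightarrow\langle b\rangle(\beta\lor(\alpha\land W_{C\cdot b}))\bigr)&b\in C\\
(\mathrm W3)&W_C\to\mathsf F\langle b\rangle\beta\\
(\mathrm W4)&W_C\to\bigvee\{\mathsf F\mathsf E_a\mid C\cdot a\ne C\}&b\notin C
\end{array}$$

**Until axioms.** These schemes have a metavariable $\chi_\pi$ for each pattern $\pi$. For $b\in\pi$, the notation $\chi_{\pi/b}$ means $\chi_{\pi-b}$ if $b$ is free in $\pi$, and $\bot$ otherwise.

Let $H_E$ be the conjunction of $\psi\to\chi_\varepsilon$ and the formulas

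$$\Bigl(\varphi\land\bigvee_{b\in\pi}\mathsf E_b\land\bigwedge_{b\in\pi}[b](\chi_\pi\lor\chi_{\pi/b})\Bigr)\to\chi_\pi\qquad(\pi\ne\varepsilon).$$

The *elimination axiom* is

$$\mathsf GH_E\land(\varphi\,\mathsf U\,\psi)\to\bigvee_\pi\chi_\pi.\tag{UE}$$

The second scheme has further metavariables $\alpha_a$ for $a\in\Sigma$ and $\theta_{\pi,b}$ for $b\in\pi$. Let $H_I$ be the conjunction of the following formulas, for all $a\in\Sigma$, all $\pi\ne\varepsilon$ and all $b\in\pi$:

$$\begin{array}{ll}
(\mathrm I1)&\mathsf{back}_a(\alpha_a)\land\mathsf{back}_b(\theta_{\pi,b})\\
(\mathrm I2)&\chi_\varepsilon\to\alpha_a\\
(\mathrm I3)&\chi_\pi\to\varphi\land\neg\eta_{\Sigma\setminus\pi,\,b}\\
(\mathrm I4)&\chi_\pi\to[b]\bigl((\theta_{\pi,b}\land\chi_{\pi/b})\lor(\neg\theta_{\pi,b}\land\chi_\pi)\bigr)\\
(\mathrm I5)&\chi_\pi\to\bigvee_{b'\in\pi}\mathsf F\langle b'\rangle\theta_{\pi,b'}.
\end{array}$$

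The *introduction axiom*, for each pattern $\pi$ and each $M\subseteq\Sigma$, is

$$\mathsf GH_I\land\chi_\pi\land\mathsf{Max}_M\to\varphi\,\mathsf U\,\Bigl(\bigwedge_a\alpha_a\land\mathsf{Max}_{M*\pi}\Bigr).\tag{UI}$$

This completes the definition.

Informally, $\chi_\pi$ says that a witness can be reached by a $\pi$-extension, and $\theta_{\pi,b}$ signals that the last $b$-event of that extension has been taken.

We write $\vdash\varphi$ for provability, and call $\varphi$ *consistent* if $\nvdash\neg\varphi$. The general axioms make $[a]$ and $\mathsf G$ normal modalities and allow the replacement of provable equivalents. By (Det), $\langle a\rangle$ commutes with the Boolean connectives under the assumption $\mathsf E_a$. We use these facts without further mention.

### 3.3 Soundness

**Theorem 8** (Soundness)**.** Every theorem of $\mathsf{Tr}$ is valid.

*Proof.* The rules preserve truth at all configurations of a trace. The general axioms follow directly from the definitions and (T1).

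*Chain axioms.* Axioms (C1)–(C3) follow from Lemma 5 and (T5). For (W1) and (W2), apply Lemma 6 before and after the step. By (T5) the two lists of covered $b$-events coincide, except that in (W2) the step removes the first event. For each remaining event $f$, (T3) and $H$ show that $c\cup{\downarrow}f$ and $ca\cup{\downarrow}f$ agree on $\alpha$ and $\beta$, where $a$ is the label of the step. Axiom (W3) is immediate from the definition of $W_C$.

For (W4), if $W_C$ holds then some $b$-event is $C$-covered. Take a chain of immediate successors in the suffix that leads to it from an event with label in $C$. Since $b\notin C$, some label $a\in C$ on this chain is followed by a label outside $C$. Then $C\cdot a\ne C$.

*Elimination axiom.* Suppose that $c\models\mathsf GH_E$ and that $d$ witnesses $\varphi\,\mathsf U\,\psi$ at $c$. We show, by induction on $|d\setminus c'|$ for $c\subseteq c'\subseteq d$, that $c'\models\chi_\pi$ whenever $d$ is a $\pi$-extension of $c'$. This suffices by Lemma 4(1).

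If $c'=d$, then $\pi=\varepsilon$ and we use $\psi\to\chi_\varepsilon$. Otherwise $c'\models\varphi$ and some letter of $\pi$ is enabled at $c'$. For each enabled $b\in\pi$, Lemma 4(3) and the induction hypothesis give $c'b\models\chi_\pi\lor\chi_{\pi/b}$. Hence $c'\models\chi_\pi$.

*Introduction axiom.* Suppose that $c\models\mathsf GH_I$, and put $\lambda=\bigwedge_a\alpha_a$. By (T1), (T2) and (I1), the configurations that contain $c$ and satisfy $\lambda$ are closed under intersection.

**Claim 1.** If $c'\supseteq c$ satisfies $\chi_\pi$, then $c'$ has a $\pi$-extension satisfying $\lambda$.

*Proof of Claim 1.* We use induction on the length of $\pi$. For $\pi=\varepsilon$, apply (I2). Otherwise (I5) gives $b\in\pi$ and $d\supseteq c'$ with $db\models\theta_{\pi,b}$. Let $f$ be the event added by this $b$-step. The configurations $c'\cup{\downarrow}f\subseteq db$ have the same $b$-events, so $c'\cup{\downarrow}f\models\theta_{\pi,b}$ by (I1).

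We walk from $c'$ towards $c'\cup{\downarrow}f$. Suppose that the current configuration $c''$ satisfies $\chi_\pi$ and does not contain $f$. Let $f'\le f$ be its next $b$-event, and add a minimal event of ${\downarrow}f'\setminus c''$. By (I3), the label $a$ of this event belongs to $\pi$. By (I4), $c''a$ satisfies $\chi_{\pi/a}$ or $\neg\theta_{\pi,a}\land\chi_\pi$. In the first case we stop, and otherwise we continue.

The step that adds $f$ leads to a configuration satisfying $\theta_{\pi,b}$, so the walk must stop. At that point $a$ is free in $\pi$ and $c''a\models\chi_{\pi-a}$. By induction, $c''a$ has a $(\pi-a)$-extension satisfying $\lambda$. Applying Lemma 4(3) backwards along the walk shows that this is a $\pi$-extension of $c'$. ⊣

Now let $c\models\chi_\pi\land\mathsf{Max}_M$. By Claim 1, Lemma 4(2) and closure under intersection, there is a least $\pi$-extension $d$ of $c$ that satisfies $\lambda$. By Lemma 4(4), $d\models\mathsf{Max}_{M*\pi}$.

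**Claim 2.** If $c\subseteq c'\subseteq d$, then there is a pattern $\pi'$ such that $c'\models\chi_{\pi'}$ and every $\pi'$-extension of $c'$ is a $\pi$-extension of $c$. Any such $\pi'$ contains all labels of $d\setminus c'$.

*Proof of Claim 2.* We start with the last assertion. By Claim 1, $c'$ has a $\pi'$-extension satisfying $\lambda$. This is a $\pi$-extension of $c$, so it contains $d$. Hence all labels of $d\setminus c'$ belong to $\pi'$.

Existence follows by induction on $|c'\setminus c|$. For $c'=c$, take $\pi$. If $\pi'$ works for $c'$ and $c'b\subseteq d$, then $b\in\pi'$ by what we have just shown. By (I4) and Lemma 4(3), one of $\pi'$ and $\pi'-b$ works for $c'b$. ⊣

If $c\subseteq c'\subsetneq d$, the pattern of Claim 2 is non-empty, so $c'\models\varphi$ by (I3). Thus $d$ is the required witness. ∎

## 4 Completeness strategy

### 4.1 Main ideas

A completeness proof for word LTL builds a path of consistent descriptions and reads a model off it. Over traces, such a path visits only the configurations of one interleaving. For example, let $a$ and $b$ be independent, and put $\varphi=\neg\mathsf P_b$ and $\psi=\mathsf P_a\land\mathsf P_b$. At the empty configuration of the trace $ab$, the formula $\varphi\land\langle a\rangle(\varphi\,\mathsf U\,\psi)$ holds. Yet $\varphi\,\mathsf U\,\psi$ fails, because of the configuration containing only $b$.

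The connectives $\mathsf U_{C,b}$ avoid this problem, since (W1) and (W2) describe their behavior under every enabled step. We therefore apply the path construction only to formulas built from these connectives and a few constants.

An arbitrary until is then handled by (UE) and (UI). We choose the auxiliary formulas semantically, using Theorem 2. Apart from (I5), the hypotheses of these axioms are one-step statements about basic formulas, so they will be provable as soon as they are valid. The eventuality (I5) needs a separate application of the path construction.

### 4.2 Basic formulas

**Definition 9** (Basic formula)**.** We define *$b$-formulas* simultaneously for all $b\in\Sigma$. They are the Boolean combinations of $\top$ and formulas $\alpha\,\mathsf U_{D(b),a}\,\beta$, where $a\in\Sigma$ and $\alpha,\beta$ are $a$-formulas.

A *chain formula* is a formula $\alpha\,\mathsf U_{C,b}\,\beta$, where $C\subseteq\Sigma$ and $\alpha,\beta$ are $b$-formulas.

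A *basic formula* is a Boolean combination of $\top$, chain formulas and the formulas $\mathsf P_b$, $\mathsf E_b$ and $\eta_{C,b}$.

In particular, every $b$-formula is basic and past-free.

**Lemma 10.** If $\alpha$ is a $b$-formula, then $\vdash\mathsf{inv}_b(\alpha)$. Consequently, for chain formulas, (W1) and (W2) are provable without the assumption $H$.

*Proof.* We use induction, simultaneously for all $b$. The Boolean cases are immediate. For $\alpha\,\mathsf U_{D(b),a}\,\beta$, the corresponding assumption $H$ is provable by induction and necessitation. If $a'\in I(b)$, then $a'\notin D(b)$ and $D(b)\cdot a'=D(b)$. So (W1) applies to the $a'$-step and gives the required equivalence. ∎

A past-free basic formula is *$a$-determined* if, in every trace, any two configurations with the same $a$-events agree on it. A *product formula* is a conjunction $\bigwedge_{a\in\Sigma}\alpha_a$ in which each $\alpha_a$ is $a$-determined. By (T2), the configurations satisfying a product formula are closed under intersection.

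**Lemma 11** (Normal form)**.** Every first-order property is defined by a non-empty disjunction of formulas $\lambda\land\mathsf{Max}_M$, where $\lambda$ is a product formula. If the property depends only on the suffix, it is defined by a disjunction of product formulas.

*Proof.* Translate each local formula $\rho$ into a $b$-formula $\rho^b$. The translation commutes with the Boolean connectives, sends the letter $b$ to $\top$ and other letters to $\bot$, and satisfies

$$(\rho_1\,\mathsf{XU}_a\,\rho_2)^b=\rho_1^a\;\mathsf U_{D(b),a}\;\rho_2^a.$$

If a $b$-event $f$ is maximal in $d$, then $f$ satisfies $\rho$ iff $d\models\rho^b$. This follows by induction on $\rho$. In the temporal case, Lemma 6 applies by Lemma 10 and soundness. By (T4), the covered $a$-events are exactly the $a$-events $g>f$. Each such $g$ is maximal in $d\cup{\downarrow}g$, so the induction hypothesis applies to it.

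Define $\rho^\#$ in the same way, but send all letters to $\bot$ and put

$$(\rho_1\,\mathsf{XU}_a\,\rho_2)^\#=\rho_1^a\;\mathsf U_{\Sigma,a}\;\rho_2^a.$$

All events outside $c$ are $\Sigma$-covered at $c$, and the truth of a local formula at an event depends only on the events at or above it. Hence $c\models\rho^\#$ iff $\rho$ holds at $\#$ in $\#(t\setminus c)$. By Theorem 2, every first-order property of the suffix is therefore a Boolean combination of chain formulas $\alpha\,\mathsf U_{\Sigma,a}\,\beta$.

By (W1), the truth of such a chain formula is unchanged by steps with labels other than $a$. Two configurations with the same $a$-events both reach their union by such steps. So the formula and its negation are $a$-determined, and a disjunctive normal form is a disjunction of product formulas. We may take it to be non-empty, as $\bot$ is $a$-determined.

For a general first-order property, apply this to each $\sigma_M$ and conjoin $\mathsf{Max}_M$. ∎

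## 5 Completeness for basic formulas

A *run* of a trace is a finite or infinite sequence of configurations $c_0,c_1,\dots$, each obtained from its predecessor by a step, whose union contains every event. The configuration $c_0$ need not be empty.

**Lemma 12.** Let $\gamma$ and $\delta$ be basic formulas such that $\gamma\land\mathsf G\delta$ is consistent. Then some trace has a run with $c_0\models\gamma$ and $c_i\models\delta$ for all $i$.

*Proof.* Let $\Phi$ be the finite set consisting of

- $\mathsf G\delta$ and all formulas $\mathsf P_b$, $\mathsf E_b$ and $\eta_{C,b}$; and
- all formulas $\alpha\,\mathsf U_{C,b}\,\beta$ such that $\alpha\,\mathsf U_{C',b}\,\beta$, for some $C'$, is used at any depth in the construction of $\gamma$ or $\delta$.

An *atom* is a consistent conjunction that contains, for each member of $\Phi$, either that formula or its negation. We write $A\vdash\theta$ for $\vdash A\to\theta$. An atom decides every Boolean combination of members of $\Phi$.

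Draw an edge $A\xrightarrow{a}B$ if $A\land\langle a\rangle B$ is consistent. The disjunction of all atoms is provable, so

$$A\vdash[a]\bigvee\{B\mid A\xrightarrow{a}B\}.\tag{1}$$

In particular, $A$ has an outgoing $a$-edge iff $A\vdash\mathsf E_a$. Moreover, if $\theta,\theta'$ are Boolean combinations of members of $\Phi$ with $\vdash\mathsf E_a\to(\theta\leftrightarrow\langle a\rangle\theta')$, then along every edge $A\xrightarrow{a}B$,

$$A\vdash\theta\quad\text{iff}\quad B\vdash\theta'.\tag{2}$$

Choose an atom $A_0\vdash\gamma\land\mathsf G\delta$. Follow a path from $A_0$ into a strongly connected component $S$ that no edge leaves. If $S$ has no edges, stop. Otherwise continue so that every edge of $S$ is traversed infinitely often. Write the resulting path as

$$A_0\xrightarrow{a_1}A_1\xrightarrow{a_2}A_2\cdots.$$

By (Fix), every $A_i$ proves $\mathsf G\delta$, and hence $\delta$.

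**Claim 1.** Let $\theta_1,\dots,\theta_m$ be Boolean combinations of members of $\Phi$. Suppose that all atoms on the path from some position onwards prove $\bigvee_r\mathsf F\langle b_r\rangle\theta_r$. Then, for some $r$, there are infinitely many $j$ with $a_j=b_r$ and $A_j\vdash\theta_r$.

*Proof of Claim 1.* Otherwise, for every $r$, all $b_r$-edges of $S$ lead to atoms proving $\neg\theta_r$. Put $\sigma=\bigvee S$. By (1), $\sigma$ provably implies $[a]\sigma$ for every $a$, and $\neg\langle b_r\rangle\theta_r$ for every $r$. By (Ind), it then implies $\neg\mathsf F\langle b_r\rangle\theta_r$ for every $r$. But some atom of $S$ proves the disjunction in the hypothesis, contradicting its consistency. ⊣

Let $u$ be a word listing the letters $a$ with $A_0\vdash\mathsf P_a$. They are pairwise independent by (P2). Let $t$ be the trace of $ua_1a_2\cdots$, and let $c_i$ consist of the positions of $ua_1\cdots a_i$. These configurations form a run, so the next claim finishes the proof.

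**Claim 2.** For every $\theta\in\Phi$ of the form $\mathsf P_b$, $\mathsf E_b$, $\eta_{C,b}$ or $\alpha\,\mathsf U_{C,b}\,\beta$, and every $i$, we have $c_i\models\theta$ iff $A_i\vdash\theta$.

*Proof of Claim 2.* For $\mathsf P_b$ this follows by induction on $i$ from (P1)–(P3).

For $\mathsf E_b$, let $j>i$ be least with $a_j\in D(b)$. If $j$ exists, then $c_i\models\mathsf E_b$ iff $a_j=b$. By (Com), (2) and (Dep), the same condition is equivalent to $A_i\vdash\mathsf E_b$. If $j$ does not exist, then $c_i\not\models\mathsf E_b$. Were $A_i\vdash\mathsf E_b$, all atoms from $A_i$ onwards would prove $\mathsf E_b$, and hence $\mathsf F\mathsf E_b$, contradicting Claim 1.

For the remaining cases, fix $i$ and $C$. Put $C_i=C$ and $C_j=C_{j-1}\cdot a_j$ for $j>i$. By (T5), the event added at step $j>i$ is $C$-covered at $c_i$ iff $a_j\in C_{j-1}$.

For $\eta_{C,b}$, let $j>i$ be least with $a_j=b$. If $j$ exists, (C1) and (C2) show that $A_i\vdash\eta_{C,b}$ iff $b\in C_{j-1}$, as required. If $j$ does not exist, then $c_i\not\models\eta_{C,b}$. Were $A_i\vdash\eta_{C,b}$, all atoms from $A_i$ onwards would prove $\mathsf F\mathsf E_b$ by (C1) and (C3), again contradicting Claim 1.

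For $W_C=\alpha\,\mathsf U_{C,b}\,\beta$ we use induction on the nesting of chain formulas. Call $j>i$ a *hit* if $a_j=b\in C_{j-1}$. The hits enumerate the $b$-events that are $C$-covered at $c_i$. If $f$ is the event at a hit $j$, then $c_i\cup{\downarrow}f$ and $c_j$ agree on $\alpha$ and $\beta$, by (T3) and Lemma 10. So Lemma 6 and the induction hypothesis give

$$c_i\models W_C\iff\text{some hit $j$ has $A_j\vdash\beta$, and all earlier hits $k$ have $A_k\vdash\alpha$.}\tag{3}$$

Suppose that some hit $j$ has $A_j\vdash\beta\lor\neg\alpha$, and take the first such $j$. By (W1), (W2) and (2),

$$A_i\vdash W_C\iff A_{j-1}\vdash W_{C_{j-1}}\iff A_j\vdash\beta,$$

which agrees with (3).

If there is no such hit, then $c_i\not\models W_C$. Assume that $A_i\vdash W_C$. By (W1) and (W2), $A_k\vdash W_{C_k}$ for all $k\ge i$. By (W3) and Claim 1, infinitely many $k$ have $a_k=b$ and $A_k\vdash\beta$. None of them is a hit. Hence the increasing sequence $(C_k)$ stabilizes at a set $C'$ with $b\notin C'$. Now (W4) and Claim 1 give a letter $a$ that occurs infinitely often and satisfies $C'\cdot a\ne C'$. This contradicts stabilization. ⊣ ∎

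**Corollary 13.** Every valid basic formula is provable.

*Proof.* If a basic formula $\theta$ is not provable, apply Lemma 12 with $\gamma=\neg\theta$ and $\delta=\top$. ∎

Call a formula *reducible* if it is provably equivalent to a basic formula. Reducible formulas are closed under the Boolean connectives. By soundness and Corollary 13, every valid reducible formula is provable.

## 6 Elimination of next

**Lemma 14.** If $\theta$ is reducible, then so is $\langle a\rangle\theta$.

*Proof.* We may assume that $\theta$ is basic. Since $\langle a\rangle$ commutes with Boolean connectives under $\mathsf E_a$, it suffices to treat past constants and past-free basic formulas.

By (P1)–(P3), the formula $\langle a\rangle\mathsf P_b$ is provably equivalent to $\mathsf E_a$ if $b=a$, to $\bot$ if $b\in D(a)\setminus\{a\}$, and to $\mathsf E_a\land\mathsf P_b$ otherwise.

Let $\theta$ be past-free and basic. By Lemmas 1 and 11, some past-free basic formula $\theta'$ is semantically equivalent to $\langle a\rangle\theta$. Apply (Dep), (Com), (C1), (C2), (W1) and (W2) to the Boolean components of $\theta'$. This gives a past-free basic formula $\theta''$ with

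$$\vdash\mathsf E_a\to(\theta'\leftrightarrow\langle a\rangle\theta'').\tag{4}$$

By soundness, $\langle a\rangle\theta$ and $\langle a\rangle\theta''$ are semantically equivalent. Every trace occurs as the suffix after an $a$-step, and the truth of $\theta$ and $\theta''$ depends only on the suffix. Thus $\theta\leftrightarrow\theta''$ is valid, and so is $\theta'\to\mathsf E_a$. Both are provable by Corollary 13. Together with (4), they give $\vdash\theta'\leftrightarrow\langle a\rangle\theta$. ∎

## 7 Elimination of until

**Lemma 15** (Main Lemma)**.** If $\varphi$ and $\psi$ are reducible, then so is $\varphi\,\mathsf U\,\psi$.

*Proof.* We may assume that $\varphi$ and $\psi$ are basic. By Corollary 13, $\psi$ is provably equivalent to its normal form from Lemma 11. By (Mon) and (Dis), it therefore suffices to consider

$$\psi=\lambda\land\mathsf{Max}_N,\qquad\text{where }\lambda=\bigwedge_a\alpha_a\text{ is a product formula.}$$

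Call $d\supseteq c$ *good for $c$* if every configuration $c'$ with $c\subseteq c'\subsetneq d$ satisfies $\varphi$. For each pattern $\pi$, consider the property

> $c$ has a $\pi$-extension that is good for $c$ and satisfies $\lambda$.

It is first-order, by the coding in the proof of Lemma 1. Let $\chi_\pi$ be a basic formula defining it, and put

$$\xi_\pi=\chi_\pi\land\bigvee\{\mathsf{Max}_M\mid M*\pi=N\}.$$

By Lemma 4(4), $\xi_\pi$ holds at $c$ iff some $\pi$-extension of $c$ is good for $c$ and satisfies $\psi$. We show that

$$\vdash(\varphi\,\mathsf U\,\psi)\leftrightarrow\bigvee_\pi\xi_\pi.\tag{5}$$

**Claim 1.** The left-to-right implication of (5) is provable.

*Proof of Claim 1.* We apply (UE) to the family $(\xi_\pi)$. Its hypothesis $H_E$ is reducible by Lemma 14, so we only need to show that it is valid. Clearly $\psi\to\xi_\varepsilon$ is valid.

Let $\pi\ne\varepsilon$, and let $B$ be the set of letters of $\pi$ enabled at $c$. Suppose that $c\models\varphi$, that $B\ne\varnothing$, and that $cb\models\xi_\pi\lor\xi_{\pi/b}$ for all $b\in B$. By Lemma 4(3), for each $b\in B$ there is a $\pi$-extension $d_b$ of $c$ that satisfies $\psi$ and is good for $cb$.

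Put $d=\bigcap_{b\in B}d_b$. This is a $\pi$-extension of $c$ by Lemma 4(2). It satisfies the product formula $\lambda$, and $\max(d)=\max(c)*\pi=N$.

If $c\subsetneq c'\subsetneq d$, then $cb\subseteq c'\subsetneq d_b$ for some $b\in B$, and so $c'\models\varphi$. As also $c\models\varphi$, the configuration $d$ is good for $c$. Hence $c\models\xi_\pi$. ⊣

For the converse we apply (UI) to the formulas $\alpha_a$ and $\chi_\pi$. It remains to choose $\theta_{\pi,b}$. Put $\lambda_\pi=\bigwedge_{a\in\pi}\alpha_a$. If $b$ is not free in $\pi$, let $\theta_{\pi,b}=\bot$. Otherwise let $\theta_{\pi,b}$ be a basic formula defining the first-order property

> $c$ has a loose $(\pi-b)$-extension $d$ such that $d\models\lambda_\pi$ and $d\setminus c$ contains no $b$-event.

**Claim 2.** The formulas (I1)–(I4) are provable.

*Proof of Claim 2.* They are reducible, so again it suffices to check validity.

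For (I1), $\mathsf{back}_a(\alpha_a)$ is valid because $\alpha_a$ is $a$-determined. If $a\ne b$, a configuration that witnesses $\theta_{\pi,b}$ at $ca$ also witnesses it at $c$.

Formula (I2) is immediate. For (I3), let $d$ witness $\chi_\pi$ at $c$, where $\pi\ne\varepsilon$. Then $d\ne c$, so $c\models\varphi$. For $b\in\pi$, the next $b$-event lies in $d$, and is therefore not $(\Sigma\setminus\pi)$-covered at $c$.

For (I4), let $d$ witness $\chi_\pi$ at $c$, and let $b\in\pi$ be enabled.

Suppose first that $cb\not\models\theta_{\pi,b}$. By Lemma 4(3), $d\setminus cb$ contains a $b$-event, since otherwise $d$ would witness $\theta_{\pi,b}$ at $cb$. So $d$ is a $\pi$-extension of $cb$, and $cb\models\chi_\pi$.

Now suppose that $d'$ witnesses $\theta_{\pi,b}$ at $cb$. Then $b$ is free, and $d'$ is a loose $\pi$-extension of $c$ by Lemma 4(3). Hence $d\cap d'$ is a $\pi$-extension of $c$. It has no $b$-event outside $cb$, so it is a $(\pi-b)$-extension of $cb$. It is good for $cb$ because it is contained in $d$.

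For $a\in\pi$, both $d$ and $d'$ satisfy $\alpha_a$, and so does $d\cap d'$ by (T2). For $a\notin\pi$, the configurations $d\cap d'$ and $d$ have the same $a$-events, so again $d\cap d'\models\alpha_a$. Therefore $cb\models\chi_{\pi-b}$. ⊣

**Claim 3.** The formulas (I5) are provable.

*Proof of Claim 3.* Fix $\pi\ne\varepsilon$. By Lemma 14 there is a basic formula $\delta$ provably equivalent to $\bigwedge_{b\in\pi}\neg\langle b\rangle\theta_{\pi,b}$. By (Mon) and (Dis), it suffices to show that $\chi_\pi\land\mathsf G\delta$ is inconsistent.

Suppose that it is consistent. Lemma 12 gives a run with $c_0\models\chi_\pi$ and $c_i\models\delta$ for all $i$. Let $d$ witness $\chi_\pi$ at $c_0$. We show by induction that $d_i=d\cup c_i$ is a loose $\pi$-extension of $c_i$ satisfying $\lambda_\pi$.

This holds for $i=0$. Let $c_{i+1}=c_ia$. If $a\notin\pi$, then passing from $i$ to $i+1$ changes no events with labels in $\pi$, so the assertion is preserved.

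If $a\in\pi$, then $c_{i+1}\subseteq d_i$ and $d_{i+1}=d_i$. If $d_i\setminus c_{i+1}$ contained no $a$-event, then by Lemma 4(3) $d_i$ would witness $\theta_{\pi,a}$ at $c_{i+1}$, contradicting $c_i\models\delta$. So it contains one, and Lemma 4(3) preserves the assertion.

The run exhausts the trace and $d$ is finite, so $d\subseteq c_i$ for some $i$. Then $c_i$ is a loose $\pi$-extension of itself, which is impossible because $\pi\ne\varepsilon$. ⊣

By Claims 2 and 3 and necessitation, $\vdash\mathsf GH_I$. Now (UI) gives $\vdash\chi_\pi\land\mathsf{Max}_M\to\varphi\,\mathsf U\,\psi$ whenever $M*\pi=N$. This proves the right-to-left implication of (5). Since $\bigvee_\pi\xi_\pi$ is basic, the lemma follows. ∎

## 8 Completeness theorem

**Theorem 16** (Soundness and completeness)**.** For every trace alphabet, an LTrL formula is valid iff it is provable in $\mathsf{Tr}$.

*Proof.* Soundness is Theorem 8. By induction on formulas, Lemmas 14 and 15 show that every formula is reducible. A valid reducible formula is provable by Corollary 13. ∎

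**Corollary 17.**

1. A formula $\varphi$ holds at the empty configuration of every trace iff $\vdash\mathsf{Max}_\varnothing\to\varphi$.
2. Adding the axiom $\mathsf F\bigwedge_a\neg\mathsf E_a$ gives a sound and complete system for finite traces. Adding $\bigvee_a\mathsf E_a$ gives one for infinite traces.
3. The past-free fragment is axiomatized, in its own language, by omitting (P1)–(P3) and deleting the two $\mathsf{Max}$ conjuncts from (UI).

*Proof.* For (1), $\mathsf{Max}_\varnothing$ holds exactly at the empty configuration.

For (2), the formula $\mathsf F\bigwedge_a\neg\mathsf E_a$ holds at a configuration iff the trace is finite, and $\mathsf G\bigvee_a\mathsf E_a$ holds iff it is infinite. This gives soundness. If $\varphi$ is valid on one of these classes, the implication from the corresponding formula to $\varphi$ is valid, and hence provable. Its antecedent is provable in the extended system.

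For (3), the modified (UI) is sound by the proof of Theorem 8. All derived connectives are past-free. In Sections 4–7, omit the constants $\mathsf P_a$ from basic formulas and use the second assertion of Lemma 11. In Lemma 12, take $u$ to be empty. In Lemma 15, take $\psi=\lambda$ and $\xi_\pi=\chi_\pi$. Every property used to choose an auxiliary formula then depends only on the suffix, so all derivations are past-free. ∎

## 9 Conclusion

We have shown that LTrL has a finite Hilbert axiomatization in its own language over every trace alphabet, and that the same holds for its past-free fragment.

The system is not optimized. The until axioms have a metavariable for each repetition-free word, so their size grows factorially with the alphabet. We do not know whether schemes of polynomial size suffice, or whether the chain axioms follow from the others.

Our proof does not cover Thiagarajan's logic TrPTL [12], the other principal logic in the survey [13]. Its formulas refer to the latest information that one agent has about another, and this is not determined by the suffix and the labels of maximal events. A finite schematic axiomatization of TrPTL would need a further argument.

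Finally, our derivations use auxiliary formulas supplied by an expressive completeness theorem. It would be interesting to find a sequent calculus for LTrL in which these formulas are generated by the rules themselves.

## A The covering formulas

This appendix proves Lemma 5. Put $\zeta_{b,b}=\mathsf F\mathsf E_b$. For $a\ne b$, put

$$\begin{aligned}
\kappa&=\mathsf E_a\,\mathsf U\,(\mathsf E_a\land\mathsf E_b),\\
\mu&=\langle a\rangle\mathsf E_a\;\mathsf U\;(\langle a\rangle\neg\mathsf E_a\land\neg\kappa),\\
\zeta_{a,b}&=(\neg\mathsf E_a\land\neg\mathsf E_b)\;\mathsf U\;(\mathsf E_a\land\mathsf F\mathsf E_b\land\mu).
\end{aligned}$$

Define $\eta_{C,b}=\bigvee_{a\in C}\zeta_{a,b}$. It suffices to show that $\zeta_{a,b}$ holds iff the next $a$-event $e$ and the next $b$-event $f$ both exist and $e\le f$. This is clear for $a=b$, so let $a\ne b$.

**Claim 1.** Suppose that $d\models\langle a\rangle\neg\mathsf E_a$, and that $e$ and $f$ are the next $a$- and $b$-events at $d$. Then $d\models\kappa$ iff $e\not<f$.

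*Proof of Claim 1.* If $e\not<f$, then $d\cup{\Downarrow}f$ omits $e$ and is a witness for $\kappa$. Conversely, a witness cannot contain $e$, since then $da$ would have to satisfy $\mathsf E_a$. It enables $b$ and so contains ${\Downarrow}f$. Hence $e\not<f$. ⊣

**Claim 2.** Suppose that $d\models\mathsf E_a$, and that $e$ and $f$ are the next $a$- and $b$-events at $d$. Then $d\models\mu$ iff $e<f$.

*Proof of Claim 2.* Let $e=e_1<e_2<\cdots$ be the $a$-events outside $d$. Let $k$, possibly infinite, be the maximal number of consecutive $a$-steps from $d$. Let $B$ be the set of events they add.

An event outside $d\cup B$ with a label in $D(a)$ is comparable with every event of $B$ and below none of them. So it lies above all of $B$. This has two consequences.

First, every event outside $B$ that lies above $e$ lies above all of $B$: consider the first event outside $B$ on a chain of immediate successors leading to it from $e$. Hence $e<f$ iff $k$ is finite and $e_k<f$.

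Second, suppose that $k$ is finite and $e_{k+1}$ exists. Then $e_{k+1}$ has an immediate predecessor outside $d\cup B$, which lies above $e_k$. So $e_k$ and $e_{k+1}$ can never be added in consecutive steps. It follows that if $d'\supseteq d$ has next $a$-event $e_j\in B$, then $d'$ enables $a$, and $d'\models\langle a\rangle\mathsf E_a$ iff $j<k$.

Consequently $\mu$ has no witness when $k$ is infinite. When $k$ is finite, its only possible witness is $d\cup\{e_1,\dots,e_{k-1}\}$. By Claim 1, this is a witness iff $e_k<f$, which is equivalent to $e<f$. ⊣

Finally, suppose that $c\models\zeta_{a,b}$. The guard $\neg\mathsf E_a$ forces the witness to be $d=c\cup{\Downarrow}e$, where $e$ is the next $a$-event at $c$. The guard $\neg\mathsf E_b$ ensures that $d\setminus c$ has no $b$-event. As $d\models\mathsf F\mathsf E_b$, the next $b$-event $f$ exists and is the same at $c$ and $d$. Claim 2 gives $e<f$.

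Conversely, if $e<f$, then no configuration $c'$ with $c\subseteq c'\subsetneq c\cup{\Downarrow}e$ enables $a$ or $b$. By Claim 2, $c\cup{\Downarrow}e$ is a witness for $\zeta_{a,b}$. ∎
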